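\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,braket,fullpage,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\pE}{\mathop{\widetilde{\mathbb E}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sos}{SoS}
\DeclareMathOperator{\supp}{supp}
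\allowdisplaybreaks

\begin{document}
\title{Optimal Sum-of-Squares Refutation for Random Quantum $k$-SAT at Constant Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan and Xu showed that random quantum $3$-SAT at large constant density can be certified in polynomial time to have
value at most $1-\delta$, for an unspecified $\delta>0$. We prove strong refutation at constant density for every
$k\ge3$, and we identify the best gap $\delta_k$ that the quantum Sum-of-Squares (SoS) hierarchy can certify. Constant
degree certifies $1-\delta_k+\eps$, whereas $1-\delta_k-\eps$ needs linear degree at constant density and polynomial
degree at density $n^{1/2-\Omega(1)}$. For $k=3$ we certify value at most $0.944$, and show that $0.909$ is out of reach.
We also give a linear-time refutation that works on arbitrary hypergraphs of bounded codegree. Finally, the density at
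which SoS begins to refute is doubly exponential in $k$, between $\exp(\Omega(2^k))$ and $\exp(O(k2^k))$, although
instances are already unsatisfiable at density $O(2^k/k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A clause of quantum $k$-SAT ($k$-QSAT), a problem due to Bravyi~\cite{Bra06}, names $k$ out of $n$ qubits and forbids
one pure state on them. The value of an instance is the largest expected fraction of clauses that a single $n$-qubit
state satisfies. In the random model~\cite{LLM10} there are $\Delta n$ clauses on average, with random scopes and
Haar-random forbidden states. Such instances become unsatisfiable at constant density~\cite{LLM10,BMR10}, and
Ravelomanana~\cite{Rav26} has lowered the bound on that density to $O(2^k/k)$.

To \emph{strongly refute} an instance is to certify that its value is at most $1-\Omega(1)$. For classical random
$3$-SAT, Feige~\cite{Fei02} conjectured that this is hard at every constant density. The known polynomial-time
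algorithms need $\Delta\gtrsim n^{1/2}$~\cite{AOW15}, and the SoS hierarchy cannot do substantially
better~\cite{KMOW17}. For a general classical random CSP, Chan, d'Orsi and Xu~\cite{CDX26} expressed the value that SoS
certifies as an optimization over $t$-wise independent distributions.

Chan and Xu~\cite{CX26} recently found that the quantum problem behaves differently. They gave a classical
polynomial-time algorithm that certifies value at most $1-\delta$ for random $3$-QSAT at every large constant density.
As far as we know, this is the strongest previous result. It is confined to $k=3$, since its bow-tie inequality uses
that a product projector on three qubits has only one term of degree above two. Its constant $\delta$ is also
unspecified and very small, since that inequality charges only pairs of clauses that are both nearly product.

Our main theorem covers every $k$ and replaces $\delta$ by the optimal constant. Write $\sos_d(\cI)$ for the value of
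the quantum SoS relaxation of level $d$ (degree $2d$). It upper bounds $\val(\cI)$ and can be approximated
deterministically in time $n^{O(d)}$. The constant $\delta_k$ is given by a variational formula on the Bloch ball
(Definition~\ref{def:delta}).

\begin{theorem}\label{thm:main}
For every $k\ge3$ we have $\delta_k>0$, and
\[ \frac{29}{512}\le\delta_3\le\frac{93}{1024}. \]
For every $\eps>0$ there are $\Delta_0$ and $d_0$, depending only on $k$ and $\eps$, such that the following holds for
a random $k$-QSAT instance $\cI$ of any density $\Delta=\Delta(n)\ge\Delta_0$.
\begin{enumerate}
\item With high probability, $\sos_{d_0}(\cI)\le1-\delta_k+\eps$. Hence a classical deterministic polynomial-time
algorithm certifies $\val(\cI)\le1-\delta_k+2\eps$ with high probability.
\item For each $\gamma\in(0,1]$ there is $c=c(k,\gamma)>0$ such that, if
$d=\lfloor cn/\Delta^{2+\gamma}\rfloor\to\infty$, then with high probability $\sos_d(\cI)\ge1-\delta_k-\eps$.
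\end{enumerate}
\end{theorem}

Thus constant-level SoS has essentially the same value, $1-\delta_k$, at all densities from a large constant up to
$n^{1/2-\Omega(1)}$. For $k=3$ this value is between $0.909$ and $0.944$, while the true value tends to $7/8$
(Remark~\ref{rem:true}).

If a smaller gap suffices, neither an SDP nor a random hypergraph is needed. The \emph{codegree} of a hypergraph is the
largest number of hyperedges that contain a given pair of vertices. At constant density it is at most $2$ with high
probability.

\begin{theorem}\label{thm:linear}
For every $k\ge3$ there are explicit constants $\Delta_k=\exp(O(k2^k))$ and $\hat\delta_k=\exp(-O(k2^k))$, and a
deterministic algorithm that uses $O_k(m+n)$ arithmetic operations to output an upper bound on the value of any $k$-QSAT
instance with $m$ clauses. On any $k$-uniform hypergraph with codegree $w$ and $m\ge\Delta_kwn$ hyperedges, the output is at
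most $1-\hat\delta_k$ with probability at least $1-e^{-n}$ over independent Haar-random forbidden states.
\end{theorem}

The doubly exponential constants may look wasteful. For SoS they are necessary.

\begin{theorem}\label{thm:density}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $k$, every constant
$\Delta\ge1$, and a random $k$-QSAT instance $\cI$ of density $\Delta$.
\begin{enumerate}
\item If $\Delta\ge\Delta_k$, then with high probability $\sos_d(\cI)\le1-\hat\delta_k$ for some $d=O_{k,\Delta}(1)$.
\item If $\Delta\le\exp(c2^k)$, then with high probability $\sos_d(\cI)=1$ for some $d=\Omega_{k,\Delta}(n)$.
\end{enumerate}
Moreover $\exp(-O(k2^k))\le\delta_k\le\exp(-c2^k)$.
\end{theorem}

So for large $k$ there is a wide range of densities, from $O(2^k/k)$ to $\exp(c2^k)$, in which random instances are
unsatisfiable and linear-degree SoS cannot refute them even weakly. Our lower bounds concern SoS only. We do not know
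the exact value of $\delta_3$, and a factor $k$ separates the two exponents in Theorem~\ref{thm:density}.

\subsection{Proof Overview}

\paragraph{Reduction to Product States.}
The argument of~\cite{CX26} averages the quantum states of many clauses, and then recovers noncommutativity from pairs
of overlapping clauses. We remove entanglement first. Theorem~\ref{thm:round} rounds a pseudo-state to a classical
pseudo-distribution over Bloch vectors, and changes the energy per clause by only $O_k(\Delta^{-1/2})$.

The idea of measuring some qubits and conditioning on the outcomes is due to Brand\~ao and Harrow~\cite{BH13}, who
obtained error $O(D^{-1/3})$ for $2$-local Hamiltonians on $D$-regular graphs. Versions for dense hypergraphs and for
high-dimensional expanders appear in~\cite{Ber22,AJT19}. We measure \emph{every} qubit, and give each qubit its
conditional Bloch vector given a random subset of the \emph{other} outcomes. Russo's formula bounds the error. This
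gives $O(D^{-1/2})$, applies to sparse hypergraphs, and can be localized so as to apply to pseudo-states.

\paragraph{A Classical CSP on the Bloch Ball.}
What remains is a classical weighted CSP whose alphabet is the Bloch ball. For finite unweighted CSPs, the SoS value in
our range of densities is the pairwise independent value of~\cite{CDX26}, and $\delta_k$ is the continuous weighted
analogue of that quantity. For the upper bound we adapt the conditioning argument of~\cite{CDX26,CX26}. For the lower
bound we use the pseudo-distributions of~\cite{KMOW17}, together with auxiliary linear equations that pin down their
local distributions.

\paragraph{Why the Gap Is Positive.}
Like~\cite{CX26}, we look at nearly product clauses. A product state satisfies a clause close to
$\ket\theta^{\otimes k}$ only if one of its qubits is nearly orthogonal to $\ket\theta$. One qubit can do this for very
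few directions $\theta$, so a counting argument finishes the refutation. For $k=3$, a direct computation that charges
all clauses gives $29/512$.

\paragraph{Why the Gap Is Small.}
For large $k$, all but an $\exp(-\Omega(2^k))$ fraction of forbidden states admit a pairwise uniform distribution over
orthogonal product states. We build such distributions for an open set of states on a constant number of qubits, and
amplify using an argument of Austrin and H\aa stad~\cite{AH11}. Below density $\exp(c2^k)$ the exceptional clauses are so
rare that they can be satisfied separately.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation and defines $\delta_k$. Section~\ref{sec:main} derives
Theorem~\ref{thm:main} from results proved later. Section~\ref{sec:round} proves the rounding theorem,
Section~\ref{sec:explicit} bounds $\delta_k$ and proves Theorem~\ref{thm:linear}, and Section~\ref{sec:avoid} proves
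Theorem~\ref{thm:density}. Sections~\ref{sec:cond} and~\ref{sec:conc} supply the conditioning and concentration lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bloch Vectors}

Let $\BB$ and $\Sp$ be the unit ball and the unit sphere of $\R^3$, and let $\sigma=(X,Y,Z)$ be the Pauli matrices. For
$x\in\R^3$ put $\omega(x)=(I+x\cdot\sigma)/2$. Then
\[ \norm{\omega(x)}_1=\max(1,|x|),\qquad \norm{\omega(x)-\omega(x')}_1=|x-x'|. \]
The one-qubit states are the $\omega(x)$ with $x\in\BB$. For $x\in\Sp$ we write $\omega(x)=\ket x\bra x$. For a tuple
$x=(x_1,\dots,x_k)$ put $\omega(x)=\bigotimes_j\omega(x_j)$. The energy of $x\in\BB^k$ under the forbidden state $\psi$
is
\[ f_\psi(x)=\bra\psi\omega(x)\ket\psi\in[0,1]. \]
With $\Pi_\psi=\ket\psi\bra\psi$, we have
\begin{equation}\label{eq:lip}
|f_\psi(x)-f_{\psi'}(x')|\le\norm{\Pi_\psi-\Pi_{\psi'}}_{\rm op}+\sum_j|x_j-x_j'|.
\end{equation}

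\subsection{Pseudo-Expectation}

Let $\cL_d$ be the span of the operators that act on at most $d$ of $n$ qudits. A \emph{level-$d$ pseudo-state} $\rho$
is a linear functional $\pE_\rho$ on $\cL_{2d}$ with $\pE_\rho I=1$ and $\pE_\rho H^\dagger H\ge0$ for all $H\in\cL_d$.
On a set $W$ of at most $d$ qudits it agrees with a genuine state $\rho_W$.

A \emph{level-$d$ pseudo-distribution} on $\Omega^n$, for finite $\Omega$, is defined in the same way, with $\cL_d$
replaced by the span of the functions of at most $d$ coordinates. It has genuine, consistent local distributions on
sets of at most $d$ coordinates. The following facts are proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:channel}
\begin{enumerate}
\item Measuring each qubit of a level-$d$ pseudo-state with a POVM gives a level-$d$ pseudo-distribution on the outcomes.
\item Given a level-$d$ pseudo-distribution on $a\in\Omega^n$ and maps $\xi_v:\Omega\to\BB$, the functional
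$O\mapsto\pE\Tr[O\bigotimes_v\omega(\xi_v(a_v))]$ is a level-$d$ pseudo-state.
\end{enumerate}
\end{lemma}

\subsection{Pairwise Independence}

A distribution on $\Omega^k$ is \emph{pairwise $\mu$-independent} if each of its two-coordinate marginals is
$\mu\otimes\mu$. It is \emph{pairwise uniform} if this holds with $\mu$ uniform.

\begin{definition}\label{def:delta}
For a finitely supported distribution $\mu$ on $\BB$, let
\[ F(\psi,\mu)=\min\Big\{\E_{x\sim\pi}f_\psi(x)\ :\ \pi\text{ is pairwise $\mu$-independent on }\BB^k\Big\}. \]
With $\psi$ a Haar-random state on $k$ qubits, define
\[ \delta_k=\inf_\mu\ \E_\psi F(\psi,\mu). \]
\end{definition}

The infimum may be restricted to $\mu$ with rational weights. Indeed, a Markov kernel that moves a $\mu$-random point
with probability at most $\eps$ takes $\mu$ to such a distribution. Applying it independently to each coordinate
preserves pairwise independence, and increases $F$ by at most $k\eps$.

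\subsection{Random Model}

We use the model of~\cite{CX26}. A \emph{random hypergraph of density $\Delta$} contains each $k$-subset of $[n]$
independently with probability $\Delta n/\binom nk$, and orders the vertices of each hyperedge uniformly at random. A
\emph{random instance} $\cI$ attaches an independent Haar-random state $\psi_e$ to each hyperedge $e\in\cE$. Write
$m=|\cE|$, $\Pi_e=\Pi_{\psi_e}$ and $f_e(x)=f_{\psi_e}(x_e)$ for $x\in\BB^n$. For a pseudo-state of level at least $k$,
\[ \val(\cI,\rho)=1-\frac1m\sum_{e\in\cE}\Tr(\Pi_e\rho_e). \]
The maximum over genuine states is $\val(\cI)$, and the maximum over level-$d$ pseudo-states is $\sos_d(\cI)$. The latter
is an SDP of size $n^{O(d)}$. Its Pauli moment matrix has unit diagonal and the identity matrix is feasible, so it can be
solved to any constant accuracy in time $n^{O(d)}$. ``With high probability'' (whp) refers to $n\to\infty$ with $k$ fixed.

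\section{Proof of Main Theorem}\label{sec:main}

We first state the ingredients. The next result is proved in Section~\ref{sec:round}.

\begin{theorem}\label{thm:round}
Let $k\ge2$, and let $\cE$ be a $k$-uniform hypergraph on $[n]$ with $m$ hyperedges and codegree at most $w$.
\begin{enumerate}
\item For every $n$-qubit state $\rho$ there is a random $x\in\BB^n$ with
\[ \sum_{e\in\cE}\norm{\rho_e-\E\omega(x_e)}_1\le6^kk\sqrt{wmn}. \]
\item Let $R\ge1$ and $d\ge k$ be integers, and suppose every ball of radius $R+1$ in $\cE$ has at most $b$ vertices. For
every level-$bd$ pseudo-state $\rho$ there are a finite $\Omega\subset\BB$ and a level-$d$ pseudo-distribution on
$\Omega^n$ with
\[ \sum_{e\in\cE}\norm{\rho_e-\pE\omega(x_e)}_1\le6^k\big(k\sqrt{wmn}+m/\sqrt R\big). \]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:round}
For all $k\ge3$, $d\ge k$ and $\bar\Delta$ there is $d'$ such that a random instance of density
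$\Delta\in[1,\bar\Delta]$ whp has the following property. For every level-$d'$ pseudo-state $\rho$ there is a level-$d$
pseudo-distribution, with a finite subset of $\BB$ as alphabet, such that
\[ 1-\val(\cI,\rho)\ \ge\ \frac1m\sum_e\pE f_e(x)-\frac{2k6^k}{\sqrt\Delta}. \]
\end{corollary}

\begin{proof}
Whp $m=(1+o(1))\Delta n$. The expected number of vertex pairs that lie in three hyperedges is $O(1/n)$, so whp the
codegree is at most $2$. The sum $\sum_v\deg(v)^2$ has mean and variance $O(n)$, so whp it is at most $Cn$, where
$C=C(k,\bar\Delta)$. Then at most $Cn/D$ clauses meet a vertex of degree above $D$.

Delete these clauses and apply Theorem~\ref{thm:round}(2) to the rest, with $b=(kD)^{R+1}$. A deleted clause has
$\Tr(\Pi_e\rho_e)\ge0\ge\pE f_e-1$. The total error is therefore at most $6^k(k\sqrt{2mn}+m/\sqrt R)+Cn/D$. This is at
most $2k6^km/\sqrt\Delta$ once $R$ and $D$ are large constants.
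\end{proof}

A nonempty hypergraph $\cE$ is \emph{$\eta$-mixing} if, for all distinct $i,j\in[k]$ and all $s,t\in\{\pm1\}^n$,
\[ \Big|\E_{e\in\cE}s_{e_i}t_{e_j}-\E_{u,v\in[n]}s_ut_v\Big|\le\eta. \]
Given a pseudo-distribution on $\Omega^n$, the \emph{induced distribution}~\cite{CDX26} of $\cE$ is the average over
$e\in\cE$ of the local distribution of $x_e\in\Omega^k$. The next three lemmas are proved in Sections~\ref{sec:cond}
and~\ref{sec:conc}.

\begin{lemma}\label{lem:cond}
For every finite $\Omega$ and all $k$, $r$ and $\eps\in(0,1)$, there are $\eta>0$ and $d$ with the following property.
Let $\cE_1,\dots,\cE_r$ be $\eta$-mixing hypergraphs on $[n]$, with induced distributions $\pi_1,\dots,\pi_r$ under one
level-$d$ pseudo-distribution on $\Omega^n$. Then there is a random tuple $(\mu,\pi_1',\dots,\pi_r')$ such that, for
every $\tau\in[r]$, the distribution $\pi'_\tau$ is always pairwise $\mu$-independent and supported in $\supp\pi_\tau$, and
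\[ \norm{\pi_\tau-\E\pi'_\tau}_1\le\eps. \]
\end{lemma}

\begin{lemma}\label{lem:mix}
For every $\eta>0$, a random hypergraph of density at least $O(\eta^{-2})$ is $\eta$-mixing whp.
\end{lemma}

Call a hypergraph \emph{$(s,\zeta)$-expanding} if every set of $c\le s$ hyperedges covers at least
$(k-\frac{3-\zeta}2)c$ vertices.

\begin{lemma}\label{lem:expand}
Let $k\ge3$, $\zeta\in(0,\frac12]$, $\Delta\ge1$ and $s=n(2e^kk^2\Delta)^{-2/(1-\zeta)}$. If $s\to\infty$, then a random
hypergraph of density $\Delta$ is $(s,\zeta)$-expanding whp.
\end{lemma}

Our lower bounds rest on the following theorem of Kothari, Mori, O'Donnell and Witmer. Its level does not depend on the
alphabet size $q$.

\begin{theorem}[{\cite[Section~2 and Theorem~6.1]{KMOW17}}]\label{thm:kmow}
Let $k\ge3$, $0<\zeta<1$, $s\le n$ and $k\le d\le\zeta s/12$. Let $\cE$ be $(s,\zeta)$-expanding, and let each
$e\in\cE$ carry a pairwise uniform distribution $\pi_e$ on $\Z_q^k$. Then there is a level-$d$ pseudo-distribution on
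$\Z_q^n$ whose local distribution on each $e\in\cE$ is supported in $\supp\pi_e$.
\end{theorem}

This is their result with $\tau=3$ and $\mathrm{SMALL}=s/2$. Their Plausibility Assumption asks that a subgraph of the
factor graph with $c\le s$ constraints, each of degree at least $3$, have at most $(3-\zeta)c/2$ more edges than
variables. Expansion implies this, because restoring the missing edges of those constraints cannot decrease the
difference.

\subsection{$\eps$-Net of Constraints}

As in~\cite{CX26}, we group similar clauses. Partition the pure states on $k$ qubits into finitely many measurable cells,
each with Haar measure $h_\tau>0$ and with diameter at most $\eps$ in the metric
$\norm{\Pi_\psi-\Pi_{\psi'}}_{\rm op}$. Pick a representative $\psi_\tau$ of each cell, and let $\cE_\tau$ be the set
of clauses whose state is in cell $\tau$. Then $\cE_\tau$ is a random hypergraph of density $h_\tau\Delta$, and whp
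$|\cE_\tau|/m=h_\tau+o(1)$. By~\eqref{eq:lip}, every $\mu$ satisfies
\begin{equation}\label{eq:net}
\Big|\sum_\tau h_\tau F(\psi_\tau,\mu)-\E_\psi F(\psi,\mu)\Big|\le\eps.
\end{equation}

\subsection{Wrapping Up}

The bounds on $\delta_3$ are Proposition~\ref{prop:three}, and $\delta_k>0$ is Corollary~\ref{cor:positive}. We prove the
two numbered parts of Theorem~\ref{thm:main} with error $O_k(\eps)$, which suffices after rescaling $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\Omega$ be a finite $\eps$-net of $\BB$. Take $\eta$ and $d$ from Lemma~\ref{lem:cond}, with one hypergraph for each
cell. Choose $\Delta_0$ so large that $2k6^k/\sqrt{\Delta_0}\le\eps$ and every $\cE_\tau$ is $\eta$-mixing whp. Let $d_0$
be the level $d'$ of Corollary~\ref{cor:round} for $\bar\Delta=2\Delta_0$.

Suppose first that $\Delta\le2\Delta_0$. Given a level-$d_0$ pseudo-state $\rho$, apply Corollary~\ref{cor:round} and
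move each Bloch vector to the nearest point of $\Omega$. Let $\pi_\tau$ be the resulting induced distribution of
$\cE_\tau$. By~\eqref{eq:lip},
\[ 1-\val(\cI,\rho)\ge\sum_\tau h_\tau\E_{x\sim\pi_\tau}f_{\psi_\tau}(x)-(k+2)\eps-o(1). \]
By Lemma~\ref{lem:cond}, $\E_{\pi_\tau}f_{\psi_\tau}\ge\E_\mu F(\psi_\tau,\mu)-\eps$, where the random distribution $\mu$
is the same for all $\tau$. Now~\eqref{eq:net} gives
\[ 1-\val(\cI,\rho)\ge\delta_k-(k+4)\eps-o(1). \]

For larger $\Delta$, split the clauses at random into $\lfloor\Delta/\Delta_0\rfloor$ groups. This is done only in the
analysis. Each group is a random instance of density in $[\Delta_0,2\Delta_0]$, and by the Chernoff bound all groups have
$1+o(1)$ times their expected size whp. By Markov's inequality, whp all but an $o(1)$ fraction of the groups obey the
bound above for every $\rho$. The other groups have nonnegative energy, so the bound holds for $\cI$.
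\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose $\mu_0$ with rational weights and $\E_\psi F(\psi,\mu_0)\le\delta_k+\eps$. Choose $q\ge2$ and a map
$\xi:\Z_q\to\BB$ that sends the uniform distribution to $\mu_0$. A pairwise $\mu_0$-independent distribution lifts to a
pairwise uniform one on $\Z_q^k$, by choosing preimages independently and uniformly. So for each cell $\tau$, the
polytope of pairwise uniform distributions on $\Z_q^k$ has a \emph{vertex} $\pi^*_\tau$ with
\[ \E_{a\sim\pi^*_\tau}f_{\psi_\tau}(\xi(a))\le F(\psi_\tau,\mu_0). \]
No other pairwise uniform $\pi$ is supported in $\supp\pi^*_\tau$, since otherwise both points
$\pi^*_\tau\pm t(\pi-\pi^*_\tau)$ would be in the polytope for small $t>0$.

Generate $\cI$ as follows. Sample a random hypergraph of density $2\Delta$, and keep each hyperedge as a clause with
probability $1/2$. Call the other hyperedges \emph{auxiliary}, and give each a uniform label $b\in\Z_q$. A clause in
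$\cE_\tau$ carries $\pi^*_\tau$. An auxiliary hyperedge with label $b$ carries the uniform distribution on
$\{a\in\Z_q^k:a_1+a_2+a_3=b\}$, which is pairwise uniform. Choose $\zeta$ with $2/(1-\zeta)=2+\gamma$. By
Lemma~\ref{lem:expand} and Theorem~\ref{thm:kmow}, whp there is a pseudo-distribution of level
$d=\lfloor c(k,\gamma)n/\Delta^{2+\gamma}\rfloor$ that respects all of these supports.

Apply Lemma~\ref{lem:cond} to the hypergraphs $\cE_\tau$ together with the $q$ auxiliary classes. They are all mixing whp
if $\Delta_0$ is large, and the level is sufficient because $d\to\infty$. We claim that $\mu$ is always uniform. Fix $a$
with $\mu(a)>0$. Under the distribution $\pi'$ of the auxiliary class $b$, the events $\{a_1=a,\ a_2=a'\}$ and
$\{a_1=a,\ a_3=b-a-a'\}$ coincide. Pairwise independence gives $\mu(a')=\mu(b-a-a')$ for all $a'$ and $b$, which proves
the claim.

It follows that $\pi'_\tau=\pi^*_\tau$ always. Hence the induced distribution of $\cE_\tau$ is within $\eps$ of
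$\pi^*_\tau$. Lemma~\ref{lem:channel}(2), applied with the map $\xi$, gives a level-$d$ pseudo-state $\rho$ with
\[ 1-\val(\cI,\rho)\le\sum_\tau h_\tau F(\psi_\tau,\mu_0)+2\eps+o(1)\le\delta_k+4\eps+o(1).\qedhere \]
\end{proof}

\section{Rounding to Product States}\label{sec:round}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We prove part 2, and indicate the change for part 1 at the end.

\paragraph{Conditional Bloch vectors.}
Measure every qubit with the POVM $\{(I+y\cdot\sigma)/6\}$, where $y$ ranges over the six signed coordinate vectors of
$\R^3$. By Lemma~\ref{lem:channel}(1) the outcomes $(y_v)$ form a level-$bd$ pseudo-distribution. Each expectation over
$y$ below involves only one ball of radius $R+1$, so it is a genuine expectation. Since
$\sum_y3y\,(I+y\cdot\sigma)/6=\sigma$, we have the classical-shadow identity (cf.~\cite{HKP20})
\begin{equation}\label{eq:shadow}
\rho_e=\E\bigotimes_{v\in e}\omega(3y_v).
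\end{equation}
For a vertex $v$ and a set $A$ of nearby vertices, define
\[ M_v(A)=\E[\,3y_v\mid y_{A\setminus\{v\}}\,],\qquad \Phi_v(A)=\E|M_v(A)|^2, \]
with $M_v(A)=0$ on outcomes of probability zero. The vector $M_v(A)$ is the Bloch vector of qubit $v$ after other qubits
have been measured. So $M_v(A)\in\BB$ and $\Phi_v(A)\in[0,1]$. For $A\subseteq A'$, orthogonality of martingale increments
gives
\begin{equation}\label{eq:pyth}
\E|M_v(A')-M_v(A)|^2=\Phi_v(A')-\Phi_v(A).
\end{equation}
In particular $\Phi_v$ is monotone.

Let $N_r(v)$ be the ball of radius $r$ around $v$. For $S\subseteq[n]$ and $r\in[R]$, set
\[ A_v=S\cap N_r(v),\qquad x_v=M_v(A_v). \]
Each $x_v$ is a function of at most $b$ outcomes. Thus, for fixed $(S,r)$, the vectors $(x_v)$ form a level-$d$
pseudo-distribution on a finite subset of $\BB$. It remains to choose $(S,r)$.

\paragraph{The error on one hyperedge.}
Fix $e=(v_1,\dots,v_k)$. Put $A=\big(\bigcap_{v\in e}A_v\big)\setminus e$, and for $v\in e$ put
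\[ z_v=M_v(A),\qquad \gamma_{e,v}=\Phi_v(A_v\cup e)-\Phi_v(A). \]
By~\eqref{eq:pyth} and monotonicity, both $\E|x_v-z_v|$ and $\E|M_v(A\cup e)-z_v|$ are at most $\sqrt{\gamma_{e,v}}$. The
first bound gives $\norm{\E\omega(x_e)-\E\omega(z_e)}_1\le\sum_{v\in e}\sqrt{\gamma_{e,v}}$. Next,
telescoping~\eqref{eq:shadow},
\[ \rho_e-\E\omega(z_e)=\sum_{j=1}^k\E\Big[\bigotimes_{i<j}\omega(z_{v_i})\otimes
\big(\omega(3y_{v_j})-\omega(z_{v_j})\big)\otimes\bigotimes_{i>j}\omega(3y_{v_i})\Big]. \]
In the $j$th term, everything except $y_{v_j}$ is determined by the outcomes on $(A\cup e)\setminus\{v_j\}$. We may
therefore replace $3y_{v_j}$ by $M_{v_j}(A\cup e)$. The term then has trace norm at most
$3^{k-j}\sqrt{\gamma_{e,v_j}}$. Altogether,
\begin{equation}\label{eq:edge}
\norm{\rho_e-\E\omega(x_e)}_1\le3^k\sum_{v\in e}\sqrt{\gamma_{e,v}}.
\end{equation}

\paragraph{Choosing $S$ and $r$.}
Choose $r\in[R]$ and $p\in[\frac13,\frac23]$ uniformly, and put each vertex in $S$ independently with probability $p$.
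The function $G_{v,r}(S)=\Phi_v(S\cap N_r(v))$ takes values in $[0,1]$, is monotone in $S$ and in $r$, and ignores whether
$v\in S$. For $v\in e$ we have $e\subseteq N_r(v)$, and $N_{r-1}(v)\subseteq N_r(u)$ for all $u\in e$. Hence
\begin{equation}\label{eq:split}
\gamma_{e,v}\le\big[G_{v,r}(S\cup e)-G_{v,r}(S\setminus e)\big]+\big[G_{v,r}(S\setminus e)-G_{v,r-1}(S\setminus e)\big].
\end{equation}
The second bracket telescopes in $r$, so its mean is at most $1/R$. For the first bracket, define
\[ J_{vu}=\E_{p,r,S}\big[G_{v,r}(S\cup\{u\})-G_{v,r}(S\setminus\{u\})\big]\ge0. \]
For fixed $p$ and $r$, the sum over $u$ of these expected differences equals $\frac{d}{dp}\E_SG_{v,r}(S)$, by Russo's
formula. Averaging over $p$ gives $\sum_uJ_{vu}\le3$.

Now add the vertices of $e\setminus\{v\}$ to $S\setminus e$ one at a time. The increment at $u$ is the difference that
defines $J_{vu}$, with the membership of the $k-2$ vertices of $e\setminus\{u,v\}$ prescribed. Each prescription has
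probability at least $3^{-(k-2)}$, and the difference is always nonnegative. So the increment has mean at most
$3^{k-2}J_{vu}$, and
\[ \E\sqrt{\gamma_{e,v}}\le3^{(k-2)/2}\sum_{u\in e\setminus\{v\}}\sqrt{J_{vu}}+R^{-1/2}. \]
Let $w_{uv}\le w$ be the number of hyperedges containing both $u$ and $v$, so that $\sum_{u\ne v}w_{uv}\le k^2m$. By
Cauchy--Schwarz, $\sum_{u\ne v}w_{uv}\sqrt{J_{vu}}\le\sqrt{wk^2m\cdot3n}$. The sum of~\eqref{eq:edge} over all $e$ thus
has mean at most
\[ 3^k\big(3^{(k-1)/2}k\sqrt{wmn}+km/\sqrt R\big)\le6^k\big(k\sqrt{wmn}+m/\sqrt R\big). \]
Fix a pair $(S,r)$ that achieves this bound.

For a genuine state, replace every ball by $[n]$. The second bracket in~\eqref{eq:split} then vanishes, which proves
part 1.
\end{proof}

\begin{remark}\label{rem:true}
For fixed $x\in\BB^n$, the $f_e(x)$ are independent with mean $2^{-k}$. Hoeffding's inequality, a union bound over a net of
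$\BB^n$, and Theorem~\ref{thm:round}(1) show that $\val(\cI)\le1-2^{-k}+\eps$ whp at every large enough constant density.
The maximally mixed state has value $1-2^{-k}$.
\end{remark}

\section{Explicit Refutations}\label{sec:explicit}

\subsection{Three Qubits}

\begin{proposition}\label{prop:three}
$29/512\le\delta_3\le93/1024$.
\end{proposition}

\begin{proof}
Let $u_\psi=\bra\psi Z\otimes Z\otimes Z\ket\psi$. Both eigenspaces of $Z^{\otimes3}$ have dimension $4$, so
$(1+u_\psi)/2$ has the $\mathrm{Beta}(4,4)$ distribution. Thus $u_\psi$ has density $\frac{35}{32}(1-u^2)^3$ on $[-1,1]$,
and $\E|u_\psi|=35/128$.

Expand
\[ 8f_\psi(x)=1+L_\psi(x)+t_\psi(x_1,x_2)\cdot x_3,\qquad
t_\psi(x_1,x_2)=\bra\psi(x_1\cdot\sigma)\otimes(x_2\cdot\sigma)\otimes\sigma\ket\psi\in\R^3, \]
where $L_\psi$ collects the terms that involve one or two of the $x_j$. For any $\mu$,
\[ 8F(\psi,\mu)\ge1+\E_{\mu^{\otimes3}}L_\psi-\E_{\mu^{\otimes2}}|t_\psi(x_1,x_2)|. \]
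For fixed $x$ we have $\E_\psi L_\psi(x)=0$. By invariance of Haar measure under local unitaries, the distribution of
$t_\psi(x_1,x_2)$ is rotation invariant, and its third coordinate is distributed as $|x_1||x_2|u_\psi$. A coordinate of a
uniform point of $\Sp$ has mean absolute value $1/2$. Therefore $\E_\psi|t_\psi(x_1,x_2)|\le2\E|u_\psi|=35/64$, and
$\delta_3\ge(1-35/64)/8=29/512$.

For the upper bound, let $\mu$ be uniform on $\pm(0,0,1)$. Let $\pi$ be uniform on the four sign patterns whose product is
opposite in sign to $u_\psi$. It is pairwise $\mu$-independent and has energy $(1-|u_\psi|)/8$. Hence
$\delta_3\le(1-35/128)/8=93/1024$.
\end{proof}

\subsection{A Counting Certificate}

Fix the constants
\[ K=24k,\qquad \alpha=\big(e^{-K}/4\big)^{2(2^k-1)},\qquad \hat\delta_k=k\alpha e^{-K},\qquad
\Delta_k=4\cdot36^ke^{2K}\alpha^{-2}. \]
Let $\Theta$ consist of $N=8k$ equally spaced points on a great circle of $\Sp$. A state $\psi$ has \emph{color}
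$\theta\in\Theta$ if $\norm{\Pi_\psi-\omega(\theta)^{\otimes k}}_{\rm op}\le e^{-K}/4$. Distinct projectors
$\omega(\theta)^{\otimes k}$ are at distance at least $\sin(\pi/N)$, so a state has at most one color. For a fixed pure
state $\phi$ we have $\norm{\Pi_\psi-\Pi_\phi}_{\rm op}^2=1-|\braket{\psi|\phi}|^2$, which is at most $t$ with probability
$t^{2^k-1}$. So each color has probability $\alpha$. For $x\in\BB$ define
\[ \ell_\theta(x)=\min\Big\{1,\ \frac1K\ln\frac2{1+\theta\cdot x}\Big\}\in[0,1]. \]

\begin{lemma}\label{lem:color}
\begin{enumerate}
\item If $\psi$ has color $\theta$, then $f_\psi(x)\ge e^{-K}\big(\frac34-\sum_j\ell_\theta(x_j)\big)$ for all
$x\in\BB^k$.
\item $\sum_{\theta\in\Theta}\ell_\theta(x)\le2$ for all $x\in\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\prod_j(1+\theta\cdot x_j)/2$, so that $f_\psi(x)\ge P-e^{-K}/4$. If $\sum_j\ell_\theta(x_j)<1$, then no
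$\ell_\theta(x_j)$ is truncated and $P>e^{-K}$. In every case, then, $P\ge e^{-K}(1-\sum_j\ell_\theta(x_j))$. This proves
part 1.

For part 2, write the projection of $-x$ to the plane of $\Theta$ as $r\theta_0$, with $r\in[0,1]$ and $|\theta_0|=1$. If
$\theta$ makes an angle $a\in[0,\pi]$ with $\theta_0$, then
\[ \frac{1+\theta\cdot x}2=\frac{1-r\cos a}2\ge\min\Big\{\frac12,\sin^2\frac a2\Big\}\ge\frac12\Big(\frac a\pi\Big)^2. \]
Sort the $N$ angles as $a_0\le\dots\le a_{N-1}$. Equal spacing gives $a_i\ge i\pi/N$. Since $\sum_{i\le N}\ln(N/i)\le N$,
\[ \sum_\theta\ell_\theta(x)\le1+\frac1K\sum_{i=1}^{N-1}\Big(\ln2+2\ln\frac Ni\Big)\le1+\frac{3N}K=2.\qedhere \]
\end{proof}

\begin{corollary}\label{cor:positive}
$\delta_k\ge4\hat\delta_k=\exp(-O(k2^k))$.
\end{corollary}

\begin{proof}
For every $\mu$, Lemma~\ref{lem:color} gives
$\E_\psi F(\psi,\mu)\ge\alpha e^{-K}\sum_\theta(\frac34-k\E_\mu\ell_\theta)\ge\alpha e^{-K}(6k-2k)$.
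\end{proof}

Let $m'$ be the number of colored clauses, and let $d_{v,\theta}$ be the number of clauses of color $\theta$ that contain
$v$. Define
\[ Y=\frac34m'-2\sum_v\max_\theta d_{v,\theta}. \]
Summing Lemma~\ref{lem:color}(1) over the colored clauses and using Lemma~\ref{lem:color}(2) at each vertex, we get
\begin{equation}\label{eq:count}
\sum_ef_e(x)\ge e^{-K}Y\qquad\text{for all }x\in\BB^n.
\end{equation}
The same bound holds for $\sum_e\pE f_e(x)$ under any pseudo-distribution of level at least $k$, because each inequality
used involves at most $k$ variables.

\begin{lemma}\label{lem:Y}
On any hypergraph with $m\ge32n/\alpha$ hyperedges, $\Pr[Y<2k\alpha m]\le\exp(-2\alpha^2m/9)$.
\end{lemma}

\begin{proof}
We have $\E m'=8k\alpha m$. Each $d_{v,\theta}$ has mean $\alpha\deg(v)$ and variance at most $\alpha\deg(v)$, so
$\E\max_\theta d_{v,\theta}\le\alpha\deg(v)+\sqrt{N\alpha\deg(v)}$. By Cauchy--Schwarz,
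\[ \E Y\ge6k\alpha m-2\big(k\alpha m+k\sqrt{8\alpha mn}\big)\ge3k\alpha m. \]
Changing one forbidden state changes $Y$ by at most $3k$, so McDiarmid's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The algorithm computes the colors and $Y$, finds the codegree $w$ by radix sort, and outputs
\[ 1-e^{-K}Y/m+6^kk\sqrt{wn/m}. \]
By Theorem~\ref{thm:round}(1) and~\eqref{eq:count}, this always upper bounds $\val(\cI)$. Suppose $m\ge\Delta_kwn$. Then
the last term is at most $\hat\delta_k/2$. By Lemma~\ref{lem:Y}, $e^{-K}Y/m\ge2\hat\delta_k$ except with probability at
most $e^{-n}$.
\end{proof}

\section{Doubly Exponential Density Is Necessary}\label{sec:avoid}

For a vector $\phi\in(\C^2)^{\otimes r}$, not necessarily normalized, let
$Z(\phi)=\{x\in\Sp^r:\braket{x_1\cdots x_r|\phi}=0\}$. Integrals and densities on $\Sp^r$ refer to the uniform
probability measure.

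\begin{definition}
A vector $\phi$ is \emph{avoidable} if $Z(\phi)$ supports a pairwise uniform probability measure. It is \emph{robustly
avoidable} if the contraction $\bra x_j\phi$ is avoidable for every position $j$ and every $x\in\Sp$.
\end{definition}

\begin{theorem}\label{thm:avoid}
There is $c_0>0$ such that, for all large $k$, a Haar-random state on $k$ qubits is robustly avoidable except with
probability at most $\beta=\exp(-c_02^k)$.
\end{theorem}

\subsection{An Open Set of Avoidable Vectors}

\begin{lemma}\label{lem:correct}
Let $r\ge4$ and $t=1/(8r^2)$. Let $\nu$ be a finite measure on $\Sp^r$ whose marginal on each set $W$ of at most four
coordinates has a density $p_W$ with $\norm{p_W-1}_\infty\le t$. Then some pairwise uniform probability measure is
absolutely continuous with respect to $\nu$.
\end{lemma}

\begin{proof}
Consider the Banach space of tuples $h=(h_U)_{U\subseteq[r],\,|U|\le2}$, where $h_U\in L^\infty(\Sp^U)$ has mean zero in
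each coordinate of $U$. The norm is $\max_U\norm{h_U}_\infty$, and there are at most $r^2$ sets $U$. Put
$\bar h=\sum_Uh_U$. Let $P_U=\prod_{j\in U}(I-\E_{x_j})$, an operator of norm at most $4$ on $L^\infty$. Define $(Lh)_U$ by
applying $P_U$ to the density of the $U$-marginal of $\bar h\nu$:
\[ (Lh)_U=P_U\sum_{U'}\E_{x_{U'\setminus U}}\big[h_{U'}\,p_{U\cup U'}\big]. \]
If every $p_W$ were $1$, then $L$ would be the identity. Hence $\norm{L-I}\le4r^2t=1/2$ and $\norm{L^{-1}}\le2$.

Let $h^0$ have $h^0_\emptyset=1$ and all other components zero, and let $h=L^{-1}h^0$. Since $\norm{Lh^0-h^0}\le4t$, we
have $\norm{h-h^0}\le8t$. Thus $\bar h\ge1-8r^2t=0$ holds $\nu$-almost everywhere. The equation $Lh=h^0$ says that
$\bar h\nu$ has mass one and uniform marginals on all pairs.
\end{proof}

\begin{lemma}\label{lem:seed}
For some $r$, there is an open ball in $(\C^2)^{\otimes r}$ that consists of avoidable vectors.
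\end{lemma}

\begin{proof}
We first put a measure on the zero set of each five-qubit vector. Let $A=[5]$. For $\phi\in(\C^2)^{\otimes A}$,
$x\in\Sp^A$ and $l\in A$, let $u_l=\braket{x_{A\setminus l}|\phi}\in\C^2$ and $a_l=\norm{u_l}^2$. Note that $a_l$ does not
depend on $x_l$. Define the cutoff
\[ \chi(\phi,x)=(5-\norm\phi)_+\prod_{l\in A}(a_l-1)_+, \]
and let $\nu_\phi$ be the weak limit, as $s\downarrow0$, of the measures
$s^{-1}\chi(\phi,x)\mathbf 1\{|\braket{x|\phi}|^2\le s\}\,dx$.

To evaluate the limit, integrate over any one coordinate $x_l$ first. When $a_l>1$ and $s<1$, the condition
$|\braket{x_l|u_l}|^2\le s$ defines a cap of measure $s/a_l$ around the point $x_l^*\in\Sp$ whose state is orthogonal to
$u_l$. By dominated convergence the limit exists and is supported on $Z(\phi)$. For \emph{every} $l$, its marginal on
$A\setminus l$ has density
\[ D_l(\phi,x_{A\setminus l})=\chi\big(\phi,(x_{A\setminus l},x_l^*)\big)/a_l, \]
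read as $0$ when $a_l\le1$. The function $D_l$ has three properties.
\begin{itemize}
\item It is unchanged when the same local unitaries are applied to $\phi$ and to $x$, and when $\phi$ is multiplied by a
phase.
\item It is continuous, and Lipschitz in $\phi$ with an absolute constant. Indeed it vanishes unless $\norm\phi<5$ and
$\norm{u_l}>1$, and in that region $x_l^*$ is a Lipschitz function of $u_l$.
\item It is not identically zero. Take $\phi$ to be twice the sum of the five basis vectors of Hamming weight one, and
$\ket x=\ket{00000}$. Then $\norm\phi=2\sqrt5<5$, $x\in Z(\phi)$, and all $a_l=4$.
\end{itemize}
Consequently, for a standard complex Gaussian $\phi$, the mean $\E_\phi D_l(\phi,x_{A\setminus l})$ does not depend on $x$.
It therefore equals $\kappa=\E_\phi\nu_\phi(\Sp^A)$, which is a positive absolute constant.

Now let $r$ be large and $C=[r]\setminus A$. For $g\in(\C^2)^{\otimes r}$, let $\nu^g$ be the measure in which $x_C$ is
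uniform and $x_A$ is then weighted by $\nu_{\braket{x_C|g}}$. It is supported on $Z(g)$. Given $|W|\le4$, pick
$l\in A\setminus W$. The $W$-marginal of $\nu^g$ has density
\[ p_W(g,x_W)=\E_{x_{[r]\setminus(W\cup\{l\})}}D_l\big(\braket{x_C|g},x_{A\setminus l}\big). \]
For every vector $g'$ we have $\E_{x_{C\setminus W}}\norm{\braket{x_C|g'}}^2\le2^{9-r}\norm{g'}^2$, since
$|C\setminus W|\ge r-9$. So $p_W$ is $O(2^{-r/2})$-Lipschitz in $g$. Moving $x_W$ has the same effect as applying local
unitaries to $g$. So $p_W$ is also $O(1)$-Lipschitz in $x_W$ whenever $\norm g\le2\cdot2^{r/2}$.

Let $g$ be a standard complex Gaussian and $t=1/(8r^2)$. Each $\braket{x_C|g}$ is a standard Gaussian, so
$\E_gp_W(g,x_W)=\kappa$. By Gaussian concentration, $|p_W(g,x_W)-\kappa|>\kappa t/4$ has probability at most
$2\exp(-\Omega(t^22^r))$. Take a union bound over all $W$ and over a net of $O(t^{-8})$ points $x_W$. For large $r$ this
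yields a vector $g$ with $|p_W(g,x_W)-\kappa|\le\kappa t/2$ for all $W$ and $x_W$. Every $g'$ in a small ball around $g$
satisfies the same bounds with $\kappa t$, and Lemma~\ref{lem:correct} applies to $\nu^{g'}/\kappa$.
\end{proof}

\subsection{Amplification}

The next proof adapts the argument by which Austrin and H\aa stad~\cite{AH11} showed that random subsets of the cube
support pairwise independent distributions. Let $\mathcal F_b$ be the family of sets
$\{s\in\{\pm1\}^b:P(s)\ge\E P\}$, where $P$ is a real polynomial of degree at most $2$. By hypercontractivity, each such
set has density at least an absolute constant $c_1>0$~\cite[Theorem~9.24]{OD14}. Also $|\mathcal F_b|\le2^{O(b^3)}$,
since each set is determined by a sign pattern of $2^b$ linear forms in $O(b^2)$ variables.

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Avoidability is invariant under scaling, so we work with a standard complex Gaussian $g\in(\C^2)^{\otimes k}$. Let $O$
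and $r$ be the ball and the number of qubits from Lemma~\ref{lem:seed}. Let $O'$ be the concentric ball of half the
radius, and let $p_0>0$ be its Gaussian measure. Fix a position $j$, and split the other positions into $A$ and $C$, with
$|A|=r$ and $|C|=b=k-1-r$.

Choose a unit vector for qubit $j$ and an orthonormal basis for each qubit of $C$. Contracting $g$ with these gives
vectors $\phi_s\in(\C^2)^{\otimes A}$, indexed by $s\in\{\pm1\}^C$, which are independent standard Gaussians. A fixed set
of $\mathcal F_b$ contains no $s$ with $\phi_s\in O'$ with probability at most $\exp(-p_0c_12^b)$.

Take a union bound over $j$, over $\mathcal F_b$, and over a $2^{-k}$-net for each of the chosen vectors and bases. The
nets give $2^{O(k^2)}$ choices. Except with probability $\exp(-\Omega(2^k))$ we also have $\norm g\le2\cdot2^{k/2}$. In
that case, passing to the nearest net points moves each $\phi_s$ by $O(k2^{-k/2})$, which is less than the radius of $O'$
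for large $k$. So, except with probability $\exp(-\Omega(2^k))$:
\begin{quote}
$(*)$ For every $j$ and every choice of vector and bases, each set of $\mathcal F_b$ contains an $s$ for which $\phi_s$
is avoidable.
\end{quote}

Assume $(*)$, and suppose that $\bra x_jg$ is not avoidable. Its zero set $Z\subseteq\Sp^{A\cup C}$ is compact. The tuples
of pair marginals of probability measures on $Z$ form a weak-$*$ compact convex set that misses the uniform tuple. By the
Hahn--Banach theorem there is a function $Q$, a sum of continuous functions of two coordinates each, that has mean zero
and is negative on $Z$.

Put $Q_C(y)=\E_{x_A}Q(x_A,y)$ for $y\in\Sp^C$, and write $sy=(s_iy_i)_{i\in C}$. Since $Q_C$ has mean zero, some $y$
satisfies $\E_sQ_C(sy)\ge0$. The states $\ket{y_i}$ and $\ket{-y_i}$ form an orthonormal basis, and $s\mapsto Q_C(sy)$ has
degree at most $2$. By $(*)$ there is an $s$ such that $Q_C(sy)\ge0$ and $\phi_s$ is avoidable. The mean of $Q(\cdot,sy)$
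under a pairwise uniform measure on $Z(\phi_s)$ equals $Q_C(sy)\ge0$. But $Z(\phi_s)\times\{sy\}\subseteq Z$, where $Q$ is
negative. This is a contradiction.
\end{proof}

\subsection{The Density Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Part 1 follows from Corollary~\ref{cor:round}, the pseudo-distribution form of~\eqref{eq:count}, and Lemma~\ref{lem:Y},
because $2k6^k/\sqrt{\Delta_k}=\hat\delta_k$. The lower bound on $\delta_k$ is Corollary~\ref{cor:positive}. For the
remaining claims take $c=c_0/6$, and call a clause \emph{good} if its state is robustly avoidable.

\paragraph{Discretization.}
Given $\eps>0$, partition $\Sp$ into $q$ cells of equal measure and diameter at most $\eps$. Let $\xi:\Z_q\to\Sp$ choose a
point in each cell. Suppose $\psi$ is robustly avoidable and its $j$th qubit is fixed to a pure state. Recording cells
turns the measure on the remaining zero set into a pairwise uniform distribution on $\Z_q^{k-1}$. By~\eqref{eq:lip}, every
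point of its support has energy at most $k\eps$ under $\xi$.

If no qubit is fixed, choose $a_1\in\Z_q$ uniformly and apply this construction with the first qubit fixed to $\xi(a_1)$.
The result is a pairwise uniform distribution on $\Z_q^k$ with the same energy bound. In particular
$\delta_k\le k\eps+\beta$ for all $\eps$, so $\delta_k\le\beta\le\exp(-c2^k)$.

\paragraph{Isolating the bad clauses.}
Let $1\le\Delta\le\beta^{-1/6}$ and $s=n(2e^kk^2\Delta)^{-4}$. Whp the hypergraph is $(s,\frac12)$-expanding, so every
$i\le s$ clauses cover at least $(k-\frac54)i$ vertices. Whp the number $m_0$ of bad clauses is at most $2\beta\Delta n$,
which is at most $s/3$ for large $k$.

Start with the family $\mathcal B$ of bad clauses. As long as some other clause has two or more vertices covered by
$\mathcal B$, add it to $\mathcal B$. If $m_0>0$ and $2m_0$ clauses were added, we would have $3m_0\le s$ clauses covering at
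most
\[ km_0+2(k-2)m_0<(k-\tfrac54)\cdot3m_0 \]
vertices, contrary to expansion. So the process stops with $|\mathcal B|\le s$. Let $U$ be the set of vertices covered by
$\mathcal B$. Every clause outside $\mathcal B$ is good and has at most one vertex in $U$.

A product of pure states on $U$ satisfies all of $\mathcal B$, by leaf removal as in~\cite{LLM10}. Indeed, since
$k-\frac54>\frac k2$, every nonempty subfamily of $\mathcal B$ has a vertex that lies in exactly one of its clauses.
Satisfy the other clauses of the subfamily by induction, and set any unassigned qubits of this clause arbitrarily, except
for that vertex. Then choose the last qubit orthogonal to the contracted vector in $\C^2$. Fix such states
$(x_v)_{v\in U}$.

\paragraph{The pseudo-state.}
Let $\xi_v$ be the constant map $x_v$ for $v\in U$, and let $\xi_v=\xi$ otherwise. Clauses of $\mathcal B$ carry the
uniform distribution on $\Z_q^k$. Every other clause carries the distribution from the discretization step, with an
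independent uniform label on its vertex in $U$ if it has one. All of these distributions are pairwise uniform, and their
supports have energy at most $k\eps$ under the maps $\xi_v$.

Theorem~\ref{thm:kmow} and Lemma~\ref{lem:channel}(2) give $\sos_d(\cI)\ge1-k\eps$ for $d=\lfloor s/24\rfloor$. Neither $d$
nor the high-probability event depends on $\eps$. Hence $\sos_d(\cI)=1$.
\end{proof}

\section{Conditioning}\label{sec:cond}

We use global correlation rounding~\cite{BRS11,RT12}, which was first applied to refutation in~\cite{CDX26}. A
compactness argument then makes the independence exact without enlarging supports.

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Let $\kappa$ be a large integer and $d=\kappa+k$. For independent uniform vertices $u,v_1,\dots,v_\kappa$, the chain rule
gives
\[ \sum_{i=1}^\kappa\E\, I(x_u;x_{v_i}\mid x_{v_1},\dots,x_{v_{i-1}})\le\ln|\Omega|. \]
So some set $T$ of fewer than $\kappa$ vertices has $\E_{u,v}I(x_u;x_v\mid x_T)\le\ln|\Omega|/\kappa$. Sample $b$ from the
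local distribution on $T$ and condition on $x_T=b$. This leaves a pseudo-distribution of level at least $k$. Let $\mu^b$
be its average one-vertex marginal, $\lambda^b$ its average two-vertex marginal over all $(u,v)\in[n]^2$, and $\pi^b_\tau$
its induced distributions. Then $\E_b\pi^b_\tau=\pi_\tau$, so $\supp\pi^b_\tau\subseteq\supp\pi_\tau$. By Pinsker's
inequality,
\[ \E_b\norm{\lambda^b-\mu^b\otimes\mu^b}_1\le\sqrt{2\ln|\Omega|/\kappa}. \]
The conditional pseudo-probabilities of the events $\{x_u=a,\ x_v=a'\}$ are inner products of vectors of norm at most one,
indexed by $(u,a)$ and $(v,a')$. Grothendieck's inequality, whose constant is below $2$, and $\eta$-mixing give
$\norm{(\pi^b_\tau)_{ij}-\lambda^b}_1\le2\eta|\Omega|^2$ for all $i\ne j$. Therefore the defect
\[ \Psi(\mu,\pi'_1,\dots,\pi'_r)=\sum_\tau\sum_{i<j}\norm{(\pi'_\tau)_{ij}-\mu\otimes\mu}_1 \]
of the tuple $(\mu^b,\pi^b_1,\dots,\pi^b_r)$ has mean at most $rk^2\big(2\eta|\Omega|^2+\sqrt{2\ln|\Omega|/\kappa}\big)$.

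Let $\mathcal K$ be the compact set of tuples with $\supp\pi'_\tau\subseteq\supp\pi_\tau$ for all $\tau$. Measure the distance
between tuples by the largest $\ell_1$ distance between corresponding components. Since $\Psi$ is continuous, there is
$\eta_0>0$ such that every tuple in $\mathcal K$ with $\Psi\le\eta_0$ is within $\eps/2$ of a tuple in $\mathcal K$ with
$\Psi=0$. There are finitely many possible supports, so $\eta_0$ can be chosen to depend only on $|\Omega|,k,r,\eps$.

Choose $\kappa$ and $\eta$ so that the mean defect is at most $\eps\eta_0/4$. Then $\Psi\le\eta_0$ with probability at least
$1-\eps/4$, and in particular $\Psi$ has a zero in $\mathcal K$. Replace each conditional tuple by a nearest zero. The
expected distance moved is at most $\eps/2+2\cdot\eps/4=\eps$.
\end{proof}

\section{Concentration}\label{sec:conc}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We may assume $\eta\le1$. Fix $i,j,s,t$. The sum $\sum_{e\in\cE}s_{e_i}t_{e_j}$ is a sum of independent variables bounded by
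$1$, one for each $k$-set. Its mean is $\Delta n(\E_{u,v}s_ut_v+O(1/n))$ and its variance is at most $\Delta n$. By
Bernstein's inequality it deviates from its mean by more than $\eta\Delta n/2$ with probability at most
$2\exp(-\Omega(\eta^2\Delta n))$. A union bound over the at most $k^24^n$ choices, together with
$|\cE|=(1+o(1))\Delta n$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Let $\lambda=(3-\zeta)/2$, $1\le c\le s$ and $v=(k-\lambda)c\le n$. A set of at most $v$ vertices contains at most
$\Delta n(v/n)^k$ hyperedges in expectation. So the probability that some $c$ hyperedges cover at most $v$ vertices is at
most
\[ \Big(\frac{en}v\Big)^v\Big(\frac{e\Delta n(v/n)^k}c\Big)^c
\le\Big[e^kk^2\Delta\Big(\frac cn\Big)^{\lambda-1}\Big]^c
=\Big[\frac12\Big(\frac cs\Big)^{\lambda-1}\Big]^c. \]
Each term is at most $2^{-c}$ and tends to zero as $s\to\infty$. Hence the sum over $c\le s$ tends to zero.
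\end{proof}

\appendix
\section{Deferred Lemma}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:channel}]
We first show that single-site channels preserve the level. Let $\Lambda_v$ be unital completely positive maps from
$q'\times q'$ matrices to $q\times q$ matrices, and let $\Lambda=\bigotimes_v\Lambda_v$. By Stinespring's theorem,
$\Lambda_v(O)=V_{v,0}^\dagger(O\otimes I)V_{v,0}$ for an isometry $V_{v,0}:\C^q\to\C^{q'}\otimes\C^t$, and we may take $t$
to be a multiple of $q$. Complete $V_{v,0}$ to a family of isometries $V_{v,i}$ with orthogonal ranges and
$\sum_iV_{v,i}V_{v,i}^\dagger=I$. For a multi-index $\mathbf i$, let $V_{\mathbf i}=\bigotimes_vV_{v,i_v}$. Then
\[ \Lambda(H^\dagger H)=\sum_{\mathbf i}G_{\mathbf i}^\dagger G_{\mathbf i},\qquad
G_{\mathbf i}=V_{\mathbf i}^\dagger(H\otimes I)V_{\mathbf 0}. \]
If $H$ acts only on $W$, then so does $G_{\mathbf i}$, because each factor $V_{v,i_v}^\dagger V_{v,0}$ with $v\notin W$ is
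$I$ or $0$. By linearity, $H\in\cL_d$ implies $G_{\mathbf i}\in\cL_d$. Hence $\pE_\rho\circ\Lambda$ is a level-$d$
pseudo-state whenever $\rho$ is.

For part 1, take $\Lambda_v(O)=\sum_y\bra yO\ket yE_y$, where $\{E_y\}$ is the POVM, and restrict the resulting
pseudo-state to diagonal operators.

For part 2, identify $\Omega$ with $\Z_q$. The functional $O\mapsto\pE\bra aO\ket a$ is a level-$d$ pseudo-state on qudits.
Indeed,
\[ \bra aH^\dagger H\ket a=\sum_{s\in\Z_q^n}|\bra{a+s}H\ket a|^2, \]
and for $H\in\cL_d$ each function $a\mapsto\bra{a+s}H\ket a$ is a sum of functions of at most $d$ coordinates. Now compose
with the maps $\Lambda_v(O)=\sum_{a\in\Z_q}\Tr[O\,\omega(\xi_v(a))]\ket a\bra a$.
\end{proof}

\end{document}
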